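\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\re}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\hu}{\overline h}
\newcommand{\hl}{\underline h}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\title{A necessary and sufficient condition for the Tanaka formula\\
of a Volterra-type multifractional Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Volterra-type multifractional Gaussian process whose Hurst function $h$ is H\"older continuous of order greater than $\max h$. We prove that it satisfies the Tanaka formula with a Skorokhod integral if and only if its variance has finite Sobolev energy of variable order $(1+h)/2$. In particular, the variance need not have bounded variation. Every H\"older exponent above $(1+\max h)/2$ is sufficient, and the formula can fail at this exponent. Above the threshold, the weighted local time is jointly H\"older continuous.
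\end{abstract}

\section{Introduction}

The local regularity of a multifractional process is prescribed by a function of time, its Hurst function $h$. The first examples were derived from the moving average and harmonizable representations of fractional Brownian motion (fBm) by Peltier and L\'evy V\'ehel \cite{PLV} and by Benassi, Jaffard and Roux \cite{BJR}. Boufoussi, Dozzi and Marty \cite{BDM} started from the Volterra representation instead. Their process $B=B_h$ is defined for $h$ with values in $(1/2,1)$ and H\"older continuous of some order $\beta>\max h$, and we keep these assumptions. When $h$ is continuously differentiable, they proved \cite[Theorem 12]{BDM} that, on an interval $I=[t_0,t_1]$,
\begin{equation}\label{tanaka}
|B_{t_1}-a|-|B_{t_0}-a|=\int_I\sign(B_s-a)\,\delta B_s+\widehat L(I,a).
\end{equation}
The integral is a Skorokhod integral, and $\widehat L$ is the local time weighted by the derivative of the variance $R_t=\E B_t^2$. This extends the formula of Coutin, Nualart and Tudor \cite{CNT} for fBm and rests on the calculus of Al\`os, Mazet and Nualart \cite{AMN}.

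Formulas of this kind have since been proved by white noise methods, by Lebovits and L\'evy V\'ehel \cite{LLV} for multifractional Brownian motion and by Lebovits \cite{Leb} for a general class of Gaussian processes. These results assume that $R$ has bounded variation, so that the last term is an integral against a measure $dR$. So do the general It\^o formulas of \cite{SV1,Fon}. For a multifractional process this is essentially a hypothesis on $h$, and it rules out the typical H\"older function. The pathwise formulas of \cite{SV2} concern a different integral, and the regularity results of \cite{BDG,SSV,BLM} concern the unweighted local time.

The purpose of this article is to remove the hypothesis of bounded variation and to find the exact condition that replaces it. For a function $g$ on $I$, put
\begin{equation}\label{energy}
\cE_I(g)=\iint_{s,t\in I,\ s<t}\frac{(g(t)-g(s))^2}{t^{h(t)}\,(t-s)^{2+h(t)}}\,ds\,dt .
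\end{equation}
Away from the origin, this is the squared Sobolev seminorm of variable order $(1+h)/2$. We show that \eqref{tanaka} holds at all levels $a$ \emph{if and only if} $\cE_I(R)<\infty$. It therefore holds whenever $\beta>(1+\max h)/2$, even if $h$ is nowhere differentiable. For $\beta=(1+\max h)/2$, it can happen that the Skorokhod integral exists at no level. To our knowledge, neither a formula \eqref{tanaka} with a variance of unbounded variation nor a necessary condition of this kind was known.

The article is arranged as follows. Section 2 collects estimates for $B$ and for Young integrals. Section 3 gives an It\^o formula without bounded variation (Proposition \ref{ito}) and shows that $\sign(B-a)$ always lies in the Hilbert space of integrands (Lemma \ref{signlemma}). The argument for that lemma comes from Chen, Leskel\"a and Viitasaari \cite{CLV}; see also \cite{HTV}. Section 4 contains the characterization (Theorem \ref{main}), the sharp H\"older threshold (Corollary \ref{sharp}) and the joint continuity of $\widehat L$ (Theorem \ref{regularity}). For sufficiency, we adapt the Clark--Ocone representation of the local time of fBm used by Jaramillo, Nourdin, Nualart and Peccati \cite{JNNP}, and split it into scales in the spirit of stochastic sewing \cite{Le}. For necessity, we test this representation against exponentials of $B$ and recover the increments of $R$ by means of Bernstein's theorem.

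\section{The Volterra-type multifractional process}

Let $W$ be a Brownian motion with filtration $(\cF_t)$. For $\lambda\in(1/2,1)$, set
\[
K_\lambda(t,u)=1_{\{0<u<t\}}\,u^{1/2-\lambda}\int_u^t(y-u)^{\lambda-3/2}y^{\lambda-1/2}\,dy,
\qquad X(t,\lambda)=\int_0^tK_\lambda(t,u)\,dW_u .
\]
Write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. By \cite[Propositions 2 and 3]{BDM}, there is a smooth positive function $\kappa$ such that, for bounded times and for $\lambda,\lambda'$ in a compact subset of $(1/2,1)$,
\begin{equation}\label{field}
\|X(t,\lambda)-X(s,\lambda)\|_2^2=\kappa(\lambda)|t-s|^{2\lambda},\qquad
\|X(t,\lambda)-X(t,\lambda')\|_2\le C|\lambda-\lambda'| .
\end{equation}
A linear change of variable gives, for $0<r<s$,
\begin{equation}\label{kernel}
K_\lambda(s,r)=(s-r)^{\lambda-1/2}\,\Psi\Bigl(\frac{s-r}{r},\lambda\Bigr),\qquad
\Psi(y,\lambda)=\int_0^1z^{\lambda-3/2}(1+yz)^{\lambda-1/2}\,dz\ge1 .
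\end{equation}

Fix $T>0$ and a $\beta$-H\"older function $h\colon[0,T]\to(1/2,1)$, extended by a constant after $T$. Let $\hl=\min h$ and $\hu=\max h$. We assume throughout that $\hu<\beta\le1$. We put $\nu=\beta-\hu$ and fix $\gamma\in(1/2,\hl)$. Define
\[
B_t=X(t,h(t)),\qquad K(t,u)=K_{h(t)}(t,u),\qquad R_t=\E B_t^2=\kappa(h(t))\,t^{2h(t)} .
\]
The function $R$ is $\beta$-H\"older. For $r\le s$, the conditional law of $B_s$ given $\cF_r$ is normal, with mean and variance
\[
M(r,s)=\int_0^rK(s,u)\,dW_u,\qquad v(r,s)=\int_r^sK(s,u)^2\,du .
\]
We use continuous versions of $B$ and $M$. The centered normal density of variance $v$ is denoted by $p_v$, and the $\alpha$-H\"older seminorm by $[\,\cdot\,]_\alpha$. Unless we say otherwise, the positive constants $C,c$ do not depend on times, scales or levels. All times lie in $[0,4T]$. Since $h$ is H\"older continuous,
\begin{equation}\label{log}
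\ell^{h(s)}\asymp\ell^{h(t)}\qquad\text{when } |s-t|\le4\ell,\ \ 0<\ell\le4T .
\end{equation}

\begin{lemma}\label{basic}
Let $0\le r<s$, $x=s-r$ and $H=h(r)$.
\begin{itemize}
\item[(a)] $\|B_s-B_r\|_2=\kappa(H)^{1/2}x^H+O(x^\beta)$ and $v(r,s)\asymp x^{2H}$.
\item[(b)] If $s\le4r$, then $K(s,r)=\Psi(0,H)\,x^{H-1/2}\bigl(1+O((x/r)^\nu)\bigr)$ and
\[
|R_s-R_r|+\bigl|\E[(B_s-B_r)B_s]\bigr|\le Cr^{2H}(x/r)^\beta .
\]
\item[(c)] If $\ell\le r$, $s,s'\in[r+\ell/2,r+2\ell]$ and $z=(|s-s'|/\ell)^{\hl}$, then
\[
\|B_s-B_{s'}\|_2\le C\ell^Hz,\qquad |K(s,r)-K(s',r)|\le C\ell^{H-1/2}z .
\]
\item[(d)] For every interval $I$, every $f\ge0$ and $q<\infty$,
$\bigl\|\int_If(B_t)\,dt\bigr\|_q\le C_q\|f\|_{L^1(\re)}|I|^{1-\hu}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), insert $X(s,H)$ between $B_s$ and $B_r$ and use \eqref{field}. The upper bound on $v$ follows from $v(r,s)\le\|B_s-B_r\|_2^2$, and the lower bound from \eqref{kernel} and \eqref{log}.

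The function $\Psi$ is Lipschitz on $[0,3]\times[\hl,\hu]$. Differentiating $x^\lambda$ in $\lambda$ costs a factor $|\log x|$, and $x^\beta(1+|\log x|)\le Cx^\nu$. With \eqref{kernel} and \eqref{log}, this gives the assertions on $K$ in (b) and (c). In the same way,
\[
|R_s-R_r|\le Cr^{2H}\bigl(x/r+(1+|\log r|)x^\beta\bigr)\le Cr^{2H}(x/r)^\beta .
\]
The identity $2\E[(B_s-B_r)B_s]=R_s-R_r+\|B_s-B_r\|_2^2$ and the inequality $2H>\beta$ complete (b). The first bound in (c) follows from (a) and \eqref{log}.

Finally, $\E[f(B_s)\mid\cF_r]\le C\|f\|_{L^1}(s-r)^{-\hu}$ by (a). Successive conditioning bounds the $n$th moment in (d) by $n!\,(C\|f\|_{L^1}|I|^{1-\hu})^n$.
\end{proof}

Integrals against H\"older functions are Young integrals \cite{Young}. Recall that if $f$ is $\gamma$-H\"older with values in a Banach space and $g$ is real and $\gamma$-H\"older, then $\int f\,dg$ is the limit of its Riemann sums, and its norm is at most $C(\sup\|f\|+[f]_\gamma)[g]_\gamma$. We need a finer bound. Say that $f$ has \emph{size $m$ at $(r,\ell)$} if
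\[
\|f(s)\|\le m,\qquad \|f(s)-f(s')\|\le m\,(|s-s'|/\ell)^\gamma\qquad\text{for } s,s'\in[r+\ell/2,r+2\ell].
\]
Sizes multiply, up to a factor $2$. Fix a smooth function $\chi\ge0$, supported in $[1/2,2]$, with $\sum_{j\ge0}\chi(2^jx)=1$ for $0<x\le1$. Put
\[
\omega_g(r,\ell)^2=\iint_{[r,r+2\ell]^2}\frac{(g(t)-g(s))^2}{(t-s)^2}\,ds\,dt .
\]
Then $\omega_g(r,\ell)\le C_\alpha[g]_\alpha\ell^\alpha$ for every $\alpha>1/2$.

\begin{lemma}\label{young}
If $f$ has size $m$ at $(r,\ell)$ and $g$ is $\gamma$-H\"older, then
\[
\Bigl\|\int\chi\Bigl(\frac{s-r}{\ell}\Bigr)f(s)\,dg(s)\Bigr\|\le Cm\,\omega_g(r,\ell).
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, we may take $f$ scalar. Map $[r,r+2\ell]$ affinely onto $[0,\pi]$, which leaves $\omega_g$ unchanged. The integrand vanishes at both endpoints, so its odd periodic extension $\sum f_n\sin ns$ has $\gamma$-H\"older seminorm at most $Cm$. Let $\sum g_n\cos ns$ be the even periodic extension of $g$. Approximation by Fej\'er means shows that the integral equals $-\frac\pi2\sum nf_ng_n$. For a function $u$ on the circle, $\sum|n||\hat u_n|^2$ is comparable to $\iint|u(s)-u(t)|^2\operatorname{dist}(s,t)^{-2}ds\,dt$. Hence $\sum n|f_n|^2\le Cm^2$, because $\gamma>1/2$, and $\sum ng_n^2\le C\omega_g^2$. The Cauchy--Schwarz inequality concludes.
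\end{proof}

From now on, $g$ is a fixed $\alpha$-H\"older function on $[0,T]$ with $\beta\le\alpha\le1$, and constants may depend on it. The main case is $g=R$. A \emph{block} is an interval $J=[\tau,\tau+d]\subset(0,T]$ with $0<d\le\tau$. To a block we attach
\[
g_J(s)=g(s\wedge(\tau+d)),\qquad \ell_j=2^{-j}d,\qquad \chi_j(x)=\chi(x/\ell_j),\qquad \omega_j(r)=\omega_{g_J}(r,\ell_j)\qquad(j\ge0).
\]
For $0\le\theta\le1/2$, let $\cE_J^\theta(g)$ be the integral \eqref{energy} over $J$ with the extra factor $((t-s)/\tau)^\theta$. An interval $I=[t_0,t_1]\subset[0,T]$ is cut into the blocks $I_k=I\cap[2^{-k-1}t_1,2^{-k}t_1]$, $k\ge0$, where degenerate ones are discarded. Their left endpoints $\tau_k$ satisfy $\sum_k\tau_k^\nu<\infty$. Constants will not depend on the block.

\begin{lemma}\label{blocks}
\begin{itemize}
\item[(a)] If $2\alpha+\theta>1+\hu$, then $\cE_J^\theta(g)\le C\tau^{2\nu}$. This always applies to $\theta=1/2$.
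\item[(b)] $\cE_I(g)<\infty$ if and only if $\sum_k\cE_{I_k}(g)<\infty$.
\item[(c)] For $0\le\theta\le1/2$,
\[
\int_J\sum_j(\ell_j/\tau)^\theta\,\tau^{-h(r)}\ell_j^{-1-h(r)}\omega_j(r)^2\,dr\le C\bigl(\cE_J^\theta(g)+\tau^{2\nu}\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\in[\tau,4\tau]$ and $y=(t-s)/\tau\in(0,4]$. The integrand in \eqref{energy}, for $g$ or for $g_J$, is at most $C\tau^{2\nu-2}y^{2\alpha-2-\hu}$. This proves (a). Since $2\alpha>\hu$, it also shows that the pairs $s<t$ separated by a given point contribute at most $C\tau^{2\nu}$. This proves (b).

For (c), expand $\omega_j^2$ and fix $s<t$. The set of $r$ with $s,t\in[r,r+2\ell_j]$ has measure at most $2\ell_j$, and it is empty unless $2\ell_j\ge t-s$. On this set we may replace $h(r)$ by $h(t)$, by \eqref{log}. Since $\theta<\hl$,
\[
\sum_{j:\,2\ell_j\ge t-s}\ell_j^{\theta-h(t)}\le C(t-s)^{\theta-h(t)} .
\]
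We obtain $C\cE_J^\theta(g)$, plus the contribution of the pairs separated by $\tau+d$.
\end{proof}

\section{Stochastic calculus without bounded variation}

Let $I=[t_0,t_1]\subset[0,T]$. For step functions on $I$, define $K^*$ by linearity from
\[
K^*1_{(s,t]}=K(t,\cdot)-K(s,\cdot)\in L^2(0,T).
\]
The Hilbert space of integrands for $B$ is the completion of the step functions for the norm $\|K^*\varphi\|_{L^2}$. For $\varphi\in L^1(I)$, let $\varphi_n$ be obtained by averaging $\varphi$ over each of the $2^n$ dyadic subintervals of $I$, and put
\[
V_\theta(\varphi)=\iint_{I^2}|\varphi(t)-\varphi(s)|\,|t-s|^{-1-\theta}\,ds\,dt .
\]
In this section, constants may depend on $I$.

\begin{lemma}\label{Kstar}
If $V_{1-\hl}(\varphi)<\infty$, then $K^*\varphi=\lim_nK^*\varphi_n$ exists in $L^2(0,T)$, and
\[
\|K^*\varphi\|_{L^2}\le C\bigl(\|\varphi\|_{L^1}+V_{1-\hl}(\varphi)\bigr).
\]
\end{lemma}

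\begin{proof}
We have $\|K^*1_{(s,t]}\|_{L^2}=\|B_t-B_s\|_2\le C(t-s)^{\hl}$. So $\|K^*\varphi_0\|_{L^2}\le C\|\varphi\|_{L^1}$ and, with $\ell=2^{-n}|I|$,
\[
\|K^*(\varphi_{n+1}-\varphi_n)\|_{L^2}\le C\ell^{\hl-1}\|\varphi_{n+1}-\varphi_n\|_{L^1}
\le C\ell^{\hl-2}\iint_{|t-s|\le\ell}|\varphi(t)-\varphi(s)|\,ds\,dt .
\]
It remains to sum over $n$.
\end{proof}

If $h$ is Lipschitz and $\varphi$ is bounded, dominated convergence gives $K^*\varphi=\int_I\varphi(t)K(dt,\cdot)$, which is the operator used in \cite{AMN,BDM}. As in those papers, a process $u$ is \emph{Skorokhod integrable on $I$} if $K^*u$ belongs to the domain of the divergence $\delta^W$ of $W$. In that case $\int_Iu\,\delta B=\delta^W(K^*u)$. Recall from \cite{Nua} that $\delta^W$ is the adjoint of the Malliavin derivative $D$, whose domain is $\mathbb D^{1,2}$. In particular, $\delta^W$ is closed.

\begin{proposition}\label{ito}
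Let $F$ be smooth, with bounded derivatives of all orders $n\ge1$. Then $F'(B)$ is Skorokhod integrable on $I$, and
\[
F(B_{t_1})-F(B_{t_0})=\int_IF'(B_s)\,\delta B_s+\frac12\int_IF''(B_s)\,dR_s .
\]
\end{proposition}

\begin{proof}
The seminorm $[B]_\gamma$ has finite moments of all orders, and $\gamma+\hl>1$. So Lemma \ref{Kstar} applies to $F'(B)$. Replacing averages by left endpoint values changes $K^*(F'(B))_n$ by $O([B]_\gamma2^{n(1-\gamma-\hl)})$, which tends to $0$. For each interval $(s,t]$ of the partition,
\[
\delta^W\bigl(F'(B_s)K^*1_{(s,t]}\bigr)=F'(B_s)(B_t-B_s)-\tfrac12F''(B_s)\bigl(R_t-R_s-\|B_t-B_s\|_2^2\bigr).
\]
Sum over the partition. Since $\hl>1/2$, we have $\sum\|B_t-B_s\|_4^2\to0$. By Taylor's formula, the sum therefore converges in $L^2(\Omega)$ to $F(B_{t_1})-F(B_{t_0})-\frac12\int_IF''(B_s)\,dR_s$. We conclude because $\delta^W$ is closed.
\end{proof}

\begin{lemma}\label{signlemma}
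Let $a\in\re$, $u=\sign(B-a)$ and $u_\ve=(p_\ve*\sign)(B-a)$. Then $K^*u$ belongs to $L^2(\Omega\times(0,T))$, and $K^*u_\ve\to K^*u$ in this space as $\ve\to0$.
\end{lemma}

\begin{proof}
If $u_s\ne u_t$, then $|B_s-a|\le[B]_\gamma|t-s|^\gamma$. Integrating in $t$ gives
\[
V_{1/2}(u)\le8\,[B]_\gamma^{1/(2\gamma)}\int_I|B_s-a|^{-1/(2\gamma)}\,ds .
\]
Since $1/(2\gamma)<1$, Lemma \ref{basic}(d) shows that $\|V_{1/2}(u)\|_2$ is bounded uniformly in $a$. The same bound holds for $u_\ve$, which is an average of such processes over levels. For every $\rho>0$,
\[
V_{1-\hl}(u_\ve-u)\le\rho^{\hl-1/2}V_{1/2}(u_\ve-u)+C_\rho\|u_\ve-u\|_{L^1(I)} .
\]
The last term tends to $0$ in $L^2(\Omega)$ by bounded convergence. Apply Lemma \ref{Kstar}, and let $\ve\to0$ and then $\rho\to0$.
\end{proof}

Thus the integrand in \eqref{tanaka} is always a square-integrable element of the Hilbert space of $B$. The question is whether it lies in the domain of the divergence.

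\section{Local time and Tanaka formula}

\begin{theorem}\label{main}
Let $I=[t_0,t_1]\subset[0,T]$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\cE_I(R)<\infty$.
\item[(ii)] For every $a\in\re$, the limit $\widehat L(I,a)=\lim_{\ve\to0}\int_Ip_\ve(B_s-a)\,dR_s$ exists in $L^2(\Omega)$.
\item[(iii)] For every $a\in\re$, the process $\sign(B-a)$ is Skorokhod integrable on $I$.
\item[(iv)] The process $\sign(B)$ is Skorokhod integrable on $I$.
\end{itemize}
When they hold, the Tanaka formula \eqref{tanaka} holds almost surely for every $a$. The map $a\mapsto\widehat L(I,a)$ is then bounded and continuous in $L^2(\Omega)$, and for every Schwartz function $f$,
\begin{equation}\label{occ}
\int_If(B_s)\,dR_s=\int_\re f(a)\,\widehat L(I,a)\,da .
\end{equation}
Moreover, if $\sign(B-a)$ is Skorokhod integrable on $I$ for a single $a$, then $\cE_{I'}(R)<\infty$ for every compact interval $I'\subset I\setminus\{0\}$. In particular, when $t_0>0$, the formula holds either at every level or at none.
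\end{theorem}

\begin{corollary}\label{sharp}
\begin{itemize}
\item[(a)] If $\beta>(1+\hu)/2$, or if $h$ has bounded variation, then \eqref{tanaka} holds on every interval $I\subset[0,T]$ and at every level.
\item[(b)] For every $\lambda\in(1/2,1)$ and every nondegenerate interval $I\subset[0,T]$, there is a Hurst function with $\hu=\lambda$, H\"older continuous of order $(1+\lambda)/2$, such that $\sign(B-a)$ is Skorokhod integrable on $I$ for no $a\in\re$.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem}
(a) If $h$ is $C^1$, then so is $R$. The occupation formula and the joint continuity of the local time $L$ of $B$ give $\widehat L(I,a)=\int_IR'_s\,L(ds,a)$. So Theorem \ref{main} contains \cite[Theorem 12]{BDM}.

(b) Let $I'\subset(0,T]$ be a compact interval on which $2\log t+(\kappa'/\kappa)(h(t))\ne0$. There, $R_t$ is a smooth function of $(t,h(t))$, and $h(t)$ is locally a smooth function of $(t,R_t)$. Lipschitz functions have finite energy, so $\cE_{I'}(R)<\infty$ if and only if $\cE_{I'}(h)<\infty$.

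(c) Corollary \ref{sharp}(a) applies to the nowhere differentiable function $h(t)=\lambda+c\sum_{j\ge0}2^{-j\beta}\cos2^jt$ when $(1+\lambda)/2<\beta<1$ and $c>0$ is small. By (b), the variance then has unbounded variation.

(d) The proofs use only \eqref{field} and the form \eqref{kernel} of the kernel, with $\Psi$ smooth and bounded below. They therefore also cover the moving average multifractional Brownian motion of \cite{PLV}, under the same assumptions on $h$. For that process, $W$ is indexed by $\re$ and $\Psi$ depends only on $\lambda$.
\end{remark}

The proof of Theorem \ref{main} consists of an upper and a lower estimate on blocks. We state them for a general integrator $g$, and write
\[
\Lambda_\ve(I,a)=\int_Ip_\ve(B_s-a)\,dg(s).
\]
For a block $J=[\tau,\tau+d]$, $r\in J$ and $j\ge0$, define
\begin{align*}
Q_j(a)&=\int\chi_j(s-\tau)\,p_{v(\tau,s)}\bigl(M(\tau,s)-a\bigr)\,dg_J(s),\\
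G_j(r,a)&=\int\chi_j(s-r)\,K(s,r)\,p'_{v(r,s)}\bigl(M(r,s)-a\bigr)\,dg_J(s).
\end{align*}
They are measurable with respect to $\cF_\tau$ and $\cF_r$, respectively. In all estimates, $H$ stands for $h(r)$.

\begin{proposition}\label{upper}
\begin{itemize}
\item[(a)] The series $Q_J(a)=\sum_jQ_j(a)$ converges in $L^2(\Omega)$, uniformly in $a$. Its sum is continuous in $a$, and $\|Q_J(a)\|_2\le C\tau^\nu$. For every Schwartz function $f$,
\begin{equation}\label{rep}
\int_Jf(B_s)\,dg(s)=\int_\re f(a)Q_J(a)\,da+\sum_j\int_J\Bigl(\int_\re f(a)G_j(r,a)\,da\Bigr)dW_r .
\end{equation}
\item[(b)] If $\cE_J(g)<\infty$, the series $N_J(a)=\sum_j\int_JG_j(r,a)\,dW_r$ converges in $L^2(\Omega)$, uniformly in $a$. Its sum is continuous in $a$, and $\|N_J(a)\|_2^2\le C(\cE_J(g)+\tau^{2\nu})$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: sizes.} Let $r\in J$, $\ell\le d$, $n\ge0$ and $1\le q<\infty$. We claim that, as an $L^q(\Omega)$-valued function,
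\begin{equation}\label{size}
s\mapsto p^{(n)}_{v(r,s)}(M(r,s)-a)\quad\text{has size } C\ell^{-(n+1)H}(\ell/\tau)^{H/q}\text{ at }(r,\ell).
\end{equation}
If $(Y,Z)$ is a centered Gaussian pair, then writing $Z$ as a multiple of $Y$ plus an independent variable gives
\begin{equation}\label{gauss}
\|f(Y)Z\|_q\le C_q\|f\|_{L^q(\re)}\|Y\|_2^{-1/q}\|Z\|_2 .
\end{equation}
The same bound holds with $Z=1$. For $s,s'\in[r+\ell/2,r+2\ell]$ and $y\in[0,1]$, put
\[
M_y=(1-y)M(r,s)+yM(r,s'),\qquad \sigma_y=(1-y)\sqrt{v(r,s)}+y\sqrt{v(r,s')} .
\]
Then $\sigma_y\asymp\ell^H$. Both $\|M_1-M_0\|_2$ and $|\sigma_1-\sigma_0|$ are at most $\|B_s-B_{s'}\|_2$, which is controlled by Lemma \ref{basic}(c). By \eqref{kernel}, the kernel of $M_y$ is at least $c\tau^{H-1/2}$ on $(0,r/2)$, so $\|M_y\|_2\ge c\tau^H$. The heat equation gives
\begin{equation}\label{heat}
\frac d{dy}\,p^{(n)}_{\sigma_y^2}(M_y-a)=(M_1-M_0)\,p^{(n+1)}_{\sigma_y^2}(M_y-a)+\sigma_y(\sigma_1-\sigma_0)\,p^{(n+2)}_{\sigma_y^2}(M_y-a).
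\end{equation}
Since $\|p^{(n)}_{\sigma^2}\|_{L^q(\re)}=C\sigma^{-n-1+1/q}$, the claim follows from \eqref{gauss}.

By Lemma \ref{basic}, $K(\cdot,r)$ has size $C\ell^{H-1/2}$. Lemma \ref{young} now yields, for $n=0,1$,
\begin{equation}\label{QG}
\|\partial_a^nQ_j(a)\|_q\le C\ell_j^{\alpha-(n+1)\hu},\qquad
\|\partial_a^nG_j(r,a)\|_q\le C\ell_j^{-1/2-(n+1)H}(\ell_j/\tau)^{H/q}\omega_j(r).
\end{equation}
As $\alpha-\hu\ge\nu>0$, this proves the assertions on $Q_J$.

\emph{Step 2: the representation.} It\^o's formula for the martingale $r\mapsto(p_{v(r,s)}*f)(M(r,s))$ gives
\[
f(B_s)=\E[f(B_s)\mid\cF_\tau]+\int_\tau^sK(s,r)\,\E[f'(B_s)\mid\cF_r]\,dW_r .
\]
On the other hand,
\begin{equation}\label{fG}
\int_\re f(a)G_j(r,a)\,da=\int\chi_j(s-r)K(s,r)\,\E[f'(B_s)\mid\cF_r]\,dg_J(s),
\end{equation}
and similarly $\int f(a)Q_j(a)\,da=\int\chi_j(s-\tau)\E[f(B_s)\mid\cF_\tau]\,dg_J(s)$. For smooth $g$, the identity \eqref{rep} thus follows from the stochastic Fubini theorem. In these two formulas, the conditional expectations have size $C_f$ in $L^2(\Omega)$. By Lemma \ref{young}, the $j$th terms are bounded in $L^2(\Omega)$ by $C_f[g]_\gamma\ell_j^\gamma$. So both sides of \eqref{rep} are continuous in $g$ for the seminorm $[\,\cdot\,]_\gamma$. Since $\alpha>\gamma$, smooth functions approximate $g$ in this seminorm.

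\emph{Step 3: almost orthogonality.} Put $b_j=\tau^{-H/2}\ell_j^{-(1+H)/2}\omega_j(r)$. By \eqref{QG}, for $j\ge k$,
\[
\E|G_jG_k|\le\|G_j\|_{3/2}\|G_k\|_3\le Cb_j(\ell_j/\tau)^{H/6}\,b_k(\ell_k/\tau)^{-H/6}=C\,2^{-(j-k)H/6}\,b_jb_k .
\]
Hence $\E\bigl(\sum_{j\ge n}|G_j(r,a)|\bigr)^2\le C\sum_{j\ge n}b_j^2$ for all $n$ and $a$. The It\^o isometry and Lemma \ref{blocks}(c) give the uniform convergence and the bound in (b). Each term of the series is Lipschitz in $a$ by \eqref{QG}, so $N_J$ is continuous.
\end{proof}

For the converse, we use the test variables
\[
Z_\psi=\int_J\Bigl(\int_0^\infty\psi(r,\xi)\,e^{i\xi B_r}\,d\xi\Bigr)dW_r,\qquad \psi\in C_c^\infty(\re\times(0,\infty)).
\]
The integrand is a smooth function of $(r,B_r)$ with bounded derivatives, so $Z_\psi\in\mathbb D^{1,2}$.

\begin{proposition}\label{lower}
Let $J=[\tau,\tau+d]$ be a block and $|a|\le a_0\tau^{h(\tau)}$. Suppose that, for all $\psi$,
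\[
\limsup_{\ve\to0}\bigl|\E[\Lambda_\ve(J,a)Z_\psi]\bigr|\le m\|Z_\psi\|_2 .
\]
Then $\cE_J(g)\le C(m^2+\tau^{2\nu})$, where $C$ depends on $a_0$ but not on $J$.
\end{proposition}

\begin{proof}
For a function $S$ on $J\times(0,\infty)$ and $0\le\theta\le1/2$, write
\[
\|S\|_{(\theta)}^2=\int_J\int_0^\infty|S(r,\ell)|^2\,(\ell/\tau)^\theta\,\tau^{-H}\ell^{-2-H}\,d\ell\,dr .
\]

\emph{Step 1: an explicit transform.} For $r\in J$ and $r<s\le4\tau$, put $\mu=\E[B_rB_s]/R_s$ and $w=\Var(B_r\mid B_s)$. Conditioning on $B_s$ gives
\[
\E\bigl[p_\ve'(B_s-a)e^{i\xi B_r}\bigr]=\int p'_\ve(b-a)\,p_{R_s}(b)\,e^{i\xi\mu b-\xi^2w/2}\,db
\longrightarrow\Bigl(\frac a{R_s}-i\xi\mu\Bigr)p_{R_s}(a)\,e^{i\xi\mu a-\xi^2w/2}.
\]
For a fixed block and bounded $\xi$, the convergence is uniform, together with the first derivatives in $(R_s,\mu,w)$. These three quantities are $\gamma$-H\"older in $s$, uniformly in $r$. So the difference between the two sides has size $o(1)$ at $(r,\ell_j)$, uniformly in $r$ and $j$. By \eqref{rep}, \eqref{fG}, the It\^o isometry and Lemma \ref{young},
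\[
\E[\Lambda_\ve(J,a)Z_\psi]\longrightarrow\int_J\int_0^\infty\psi(r,\xi)A(r,\xi)\,d\xi\,dr,
\]
where $A$ is the locally bounded function
\[
A(r,\xi)=\sum_j\int\chi_j(s-r)K(s,r)\Bigl(\frac a{R_s}-i\xi\mu\Bigr)p_{R_s}(a)\,e^{i\xi\mu a-\xi^2w/2}\,dg_J(s).
\]
The density of $B_r$ is at most $C\tau^{-H}$. So Plancherel's theorem gives $\|Z_\psi\|_2^2\le C\int_J\int\tau^{-H}|\psi|^2\,d\xi\,dr$, and by duality $\int_J\int_0^\infty\tau^H|A|^2\,d\xi\,dr\le Cm^2$.

Substitute $\xi=(2/\kappa(H))^{1/2}\ell^{-H}$ and define
\[
\widetilde S(r,\ell)=\frac{i\,e^{-i\xi a}\,\ell^{1/2-H}}{\Psi(0,H)\,\xi\,p_{R_r}(a)}\,A(r,\xi)=\sum_j\int\chi_j(s-r)\,\Phi(s)\,dg_J(s),
\]
where
\[
\Phi(s)=\frac{K(s,r)}{\Psi(0,H)\,\ell^{H-1/2}}\Bigl(\mu+\frac{ia}{\xi R_s}\Bigr)\frac{p_{R_s}(a)}{p_{R_r}(a)}\,e^{i\xi a(\mu-1)-\xi^2w/2}.
\]
The hypothesis on $a$ gives $p_{R_r}(a)\asymp\tau^{-H}$. The bound on $A$ therefore becomes
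\begin{equation}\label{Stilde}
\|\widetilde S\|_{(0)}\le Cm .
\end{equation}

\emph{Step 2: freezing the coefficients.} Let $\phi(y)=y^{H-1/2}\exp(-y^{2H})$ and
\[
S(r,\ell)=\sum_j\int\chi_j(s-r)\,\phi\Bigl(\frac{s-r}{\ell}\Bigr)dg_J(s)=-\int_0^\infty\phi'(y)\bigl(g_J(r+\ell y)-g_J(r)\bigr)\,dy .
\]
The second expression comes from an integration by parts. We compare $S$ and $\widetilde S$ for $\ell\le\tau$. Let $x=s-r\in[\ell_j/2,2\ell_j]$ and $y=\ell_j/\ell$. Put $e(y)=y^{H-1/2}\exp(-cy)$, with $c$ small enough to absorb the powers of $y$ that appear below.

By Lemma \ref{basic}(b), both $\mu$ and $p_{R_s}(a)/p_{R_r}(a)$ are $1+O((x/\tau)^\beta)$. Hence
\[
\xi\,|a(\mu-1)|\le Cy^\beta(\ell/\tau)^\nu,\qquad \frac{|a|}{\xi R_s}\le C(\ell/\tau)^H\le C(\ell/\tau)^\nu .
\]
Lemma \ref{basic} also gives
\[
w=\|B_s-B_r\|_2^2-\frac{\bigl(\E[(B_s-B_r)B_s]\bigr)^2}{R_s}=\kappa(H)\,x^{2H}\bigl(1+O((x/\tau)^\nu)\bigr),
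\]
and $w=(R_r/R_s)\Var(B_s\mid B_r)\ge c\,v(r,s)\ge cx^{2H}$. Note that $\xi^2\kappa(H)x^{2H}/2=(x/\ell)^{2H}$. With the expansion of $K$ in Lemma \ref{basic}(b), we obtain
\begin{equation}\label{sup}
|\Phi(s)-\phi(x/\ell)|\le C(\ell/\tau)^\nu e(y).
\end{equation}

Next, let $s'$ be another point of $[r+\ell_j/2,r+2\ell_j]$, and let $z=(|s-s'|/\ell_j)^{\hl}$. By Lemma \ref{basic}(c), between $s$ and $s'$ the quantities $\tau^{-2H}R_s$ and $\mu$ vary by at most $C(\ell_j/\tau)^Hz$. Likewise, $\sqrt w=\|B_r-\mu B_s\|_2$ varies by at most $C\ell_j^Hz$. Thus $\xi a\mu$ and $\xi\sqrt w$ vary by at most $Cy^Hz$. It follows that each of $\Phi(s)$ and $\phi(x/\ell)$ varies by at most $Ce(y)z$.

Choose $\eta\le2\nu(1-\gamma/\hl)$ such that $1/(2\eta)$ is a positive integer. Interpolating between the last bound and \eqref{sup}, we see that $\Phi(s)-\phi((s-r)/\ell)$ has size $C(\ell/\tau)^{\eta/2}e(y)$ at $(r,\ell_j)$. Since $\sum_je(\ell_j/\ell)\le C$, Lemma \ref{young} and the Cauchy--Schwarz inequality give
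\[
|\widetilde S(r,\ell)-S(r,\ell)|^2\le C(\ell/\tau)^\eta\sum_je(\ell_j/\ell)\,\omega_j(r)^2\qquad(\ell\le\tau).
\]
For $\theta+\eta\le1/2$, we have
\[
\int_0^\infty e(\ell_j/\ell)\,(\ell/\tau)^{\theta+\eta}\,\ell^{-2-H}\,d\ell\le C(\ell_j/\tau)^{\theta+\eta}\,\ell_j^{-1-H},
\]
so Lemma \ref{blocks}(c) applies to the error. For $\ell>\tau$, the second expression for $S$ gives $|S|\le C\tau^\beta$, and this range contributes at most $C\tau^{2\nu}$ to $\|S\|_{(\theta)}^2$. Together with \eqref{Stilde}, we have proved
\begin{equation}\label{Sbound}
\|S\|_{(\theta)}^2\le C\bigl(m^2+\tau^{2\nu}+\cE_J^{\theta+\eta}(g)\bigr),\qquad0\le\theta\le1/2-\eta .
\end{equation}

\emph{Step 3: recovering the increments.} Since $H>1/2$, the function
\[
t\mapsto t^{-(H-1/2)/(2H)}\exp\bigl(-t^{1/(2H)}\bigr)
\]
is a product of two completely monotone functions, and it vanishes at infinity. By Bernstein's theorem, it is the Laplace transform of a positive measure on $(0,\infty)$. Taking $t=y^{2H}$ and changing variables, we find a positive measure $\pi_H$ on $(0,\infty)$ with
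\[
e^{-y}=\int\phi(y/\rho)\,\pi_H(d\rho),\qquad y>0 .
\]
Multiplying by $y^{n-1}$, for real $n>0$, and integrating in $y$ gives
\[
\int\rho^n\,\pi_H(d\rho)=\frac{2H\,\Gamma(n)}{\Gamma\bigl((n+H-1/2)/(2H)\bigr)} .
\]
These moments are bounded for $n,H\in[1/2,1]$. In particular, Fubini's theorem applies and gives
\[
U(r,\ell):=\int_0^\infty e^{-y}\bigl(g_J(r+\ell y)-g_J(r)\bigr)\,dy=\int S(r,\rho\ell)\,\pi_H(d\rho).
\]
For fixed $r$, replacing $\ell$ by $\rho\ell$ multiplies the norm of $S(r,\cdot)$ in $L^2(\ell^{\theta-2-H}d\ell)$ by $\rho^{(1+H-\theta)/2}$. The exponent lies in $[1/2,1]$. Minkowski's inequality for each $r$ therefore gives $\|U\|_{(\theta)}\le C\|S\|_{(\theta)}$.

The function $r\mapsto U(r,\ell)+g_J(r)$ is differentiable, with derivative $U(r,\ell)/\ell$. Hence, when $[r,r+\ell]\subset J$,
\[
g(r+\ell)-g(r)=U(r,\ell)-U(r+\ell,\ell)+\frac1\ell\int_r^{r+\ell}U(r',\ell)\,dr' .
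\]
We square this identity and integrate it, using \eqref{log} to compare the weights. The result is
\begin{equation}\label{ES}
\cE_J^\theta(g)\le C\|U\|_{(\theta)}^2\le C\|S\|_{(\theta)}^2 .
\end{equation}

\emph{Step 4: iteration.} By \eqref{Sbound} and \eqref{ES}, we have $\cE_J^\theta(g)\le C(m^2+\tau^{2\nu}+\cE_J^{\theta+\eta}(g))$. Lemma \ref{blocks}(a) gives $\cE_J^{1/2}(g)\le C\tau^{2\nu}$. After $1/(2\eta)$ applications of the inequality, we reach $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g=R$, and let $I_k$ be the blocks of $I$. By Proposition \ref{upper}(a), the map $Q=\sum_kQ_{I_k}$ is bounded and continuous from $\re$ to $L^2(\Omega)$. Apply Proposition \ref{ito} to $F_\ve(\cdot-a)$, where $F_\ve=p_\ve*|\cdot|$. With $u$ and $u_\ve$ as in Lemma \ref{signlemma}, this gives
\begin{equation}\label{approx}
F_\ve(B_{t_1}-a)-F_\ve(B_{t_0}-a)=\delta^W(K^*u_\ve)+\Lambda_\ve(I,a).
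\end{equation}
The left side converges in $L^2(\Omega)$ to the left side of \eqref{tanaka}.

Assume (i). The variables $N_{I_k}(a)$ are It\^o integrals over nonoverlapping intervals, so they are orthogonal. By Lemma \ref{blocks}(b) and Proposition \ref{upper}(b), the series
\[
\widehat L(I,a)=Q(a)+\sum_kN_{I_k}(a)
\]
converges in $L^2(\Omega)$, uniformly in $a$. Its sum is bounded and continuous. Summing \eqref{rep} over the blocks gives \eqref{occ}. In particular, $\Lambda_\ve(I,\cdot)=p_\ve*\widehat L(I,\cdot)$, which converges to $\widehat L(I,\cdot)$ at every point. This proves (ii).

Assume (ii). Then \eqref{approx}, Lemma \ref{signlemma} and the closedness of $\delta^W$ give (iii) and \eqref{tanaka}. Clearly, (iii) implies (iv).

Now suppose that $u=\sign(B-a)$ is Skorokhod integrable on $I$ for one level $a$. Put
\[
\Theta=|B_{t_1}-a|-|B_{t_0}-a|-\delta^W(K^*u)-Q(a)\in L^2(\Omega).
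\]
For $Z\in\mathbb D^{1,2}$, Lemma \ref{signlemma} gives
\[
\E[\delta^W(K^*u_\ve)Z]=\E\langle K^*u_\ve,DZ\rangle\longrightarrow\E\langle K^*u,DZ\rangle=\E[\delta^W(K^*u)Z].
\]
Let $Z=Z_\psi$ be a test variable for the block $I_k$. By \eqref{rep}, each difference $\Lambda_\ve(I_n,a)-p_\ve*Q_{I_n}(a)$ is an It\^o integral over $I_n$. It is therefore orthogonal to $Z$ for $n\ne k$. Moreover, $Q_{I_k}$ is $\cF_{\tau_k}$-measurable, so it is also orthogonal to $Z$. Using \eqref{approx}, we get
\[
\E[\Lambda_\ve(I_k,a)Z]=\E\bigl[(\Lambda_\ve(I,a)-p_\ve*Q(a))Z\bigr]\longrightarrow\E[\Theta Z].
\]
The limit is bounded in modulus by $m_k\|Z\|_2$, where
\[
m_k=\bigl\|\E[\Theta\mid\cF_{\max I_k}]-\E[\Theta\mid\cF_{\min I_k}]\bigr\|_2,\qquad \sum_km_k^2\le\|\Theta\|_2^2 .
\]
Proposition \ref{lower} shows that each $\cE_{I_k}(R)$ is finite. By Lemma \ref{blocks}(b), this proves the last assertion of the theorem. If $a=0$, the constant in Proposition \ref{lower} is the same for all $k$. Then $\sum_k\cE_{I_k}(R)\le C\sum_k(m_k^2+\tau_k^{2\nu})<\infty$, so (iv) implies (i).
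\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
(a) If $\beta>(1+\hu)/2$, apply Lemma \ref{blocks}(a) with $\theta=0$, and then Lemma \ref{blocks}(b). If $h$ has bounded variation, the variation of $R$ on a block $J$ is at most $C\tau^{2h(\tau)}(1+|\log\tau|)\le C\tau^{h(\tau)}$. Since $R$ is also $\beta$-H\"older,
\[
\int_{s,\,s+y\in J}(R_{s+y}-R_s)^2\,ds\le C\tau^{h(\tau)}y^{1+\beta}.
\]
Hence $\cE_J(R)\le C\int_0^\tau y^{\nu-1}dy=C\tau^\nu$, which is summable over the blocks.

(b) Let $\beta=(1+\lambda)/2$. Choose a nondegenerate compact interval $I'\subset I\setminus\{0\}$ on which $2\log t+(\kappa'/\kappa)(\lambda)\ne0$. The functions
\[
f_n(t)=\sum_{j\ge n}2^{-j\beta}(1-\cos2^jt)
\]
are $\beta$-H\"older, uniformly in $n$. They have period $P_n=2\pi2^{-n}$, vanish on $P_n\mathbb Z$, and satisfy $0\le f_n\le\epsilon_n:=C2^{-n\beta}$. For $n\ge n_0$, choose disjoint intervals $J_n\subset I'$ with endpoints in $P_n\mathbb Z$ and with $|J_n|\asymp n^{-2}$. Set
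\[
h=\lambda-\sum_{n\ge n_0}f_n1_{J_n}.
\]
If $n_0$ is large, this is a $\beta$-H\"older Hurst function with $\hu=\lambda$, and Remark \ref{rem}(b) applies on $I'$.

For $0<y\le2^{-n}$, apply Parseval's identity over the periods contained in $J_n$, leaving out the last one. Keeping only the index $j$ with $2^jy\in(1/2,1]$, we get
\[
\int_{s,\,s+y\in J_n}(f_n(s+y)-f_n(s))^2\,ds\ge cn^{-2}y^{2\beta}.
\]
Since $h\ge\lambda-\epsilon_n$ on $J_n$ and $2\beta-2-\lambda=-1$,
\[
\cE_{I'}(h)\ge cn^{-2}\int_0^{2^{-n}}y^{-1+\epsilon_n}\,dy=\frac{c\,2^{-n\epsilon_n}}{n^2\epsilon_n}\longrightarrow\infty .
\]
Thus $\cE_{I'}(R)=\infty$, and the last assertion of Theorem \ref{main} concludes the proof.
\end{proof}

We finish with the trajectories of the weighted local time. The following theorem applies to $\widehat L$, with $g=R$ and $\alpha=\beta$, whenever $\beta>(1+\hu)/2$. For $g(t)=t$, it gives back the exponents $1-\hu$ and $(1-\hu)/(2\hu)$ of \cite[Theorem 16]{BDM}.

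\begin{theorem}\label{regularity}
Let $g$ be $\alpha$-H\"older with $(1+\hu)/2<\alpha\le1$. Then $\Lambda(I,a)=\lim_{\ve\to0}\Lambda_\ve(I,a)$ exists in $L^2(\Omega)$, and $(t,a)\mapsto\Lambda([0,t],a)$ has a jointly continuous version. Locally uniformly in $(t,a)$, this version is H\"older continuous of every order less than $\alpha-\hu$ in $t$, and of every order less than $(2\alpha-1-\hu)/(2\hu)$ in $a$.
\end{theorem}

\begin{proof}
Lowering $\beta$ if necessary, we may assume $\beta\le\alpha$. By Lemma \ref{blocks}, $g$ has finite energy. The proof that (i) implies (ii) applies to $g$. So the limit exists, it is additive in $I$, and it equals $Q_J(a)+N_J(a)$ on a block $J$.

Let $0<\eta\le\hl-\gamma$ be small, and put
\[
Y=\sup_{s\ne s'}\frac{|B_s-B_{s'}|}{|s-s'|^{h(s)-\eta}},\qquad Y^*=1+\sup_r\E[Y\mid\cF_r].
\]
Kolmogorov's criterion, applied on short intervals, shows that $Y$ has moments of all orders. So does $Y^*$, by Doob's inequality. For $s,s'\ge r$, we have $|M(r,s)-M(r,s')|\le Y^*|s-s'|^{h(s)-\eta}$, and $M(r,r)=B_r$. In the notation of \eqref{heat}, it follows that
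\[
|M_1-M_0|\le CY^*\ell^{H-\eta}(|s-s'|/\ell)^\gamma,\qquad
\ell^H+|B_r-a|\le CY^*\ell^{-\eta}\bigl(\ell^H+|M_y-a|\bigr).
\]
We now use \eqref{heat} and Lemma \ref{young} pathwise, with the bound $|p^{(n)}_{\sigma^2}(x)|\le C\sigma^{-n}(\sigma+|x|)^{-1}$. For $n=0,1$, this gives
\[
|\partial_a^nG_j(r,a)|\le C(Y^*)^2\,\frac{\ell_j^{\alpha-1/2-n\hu-2\eta}}{\ell_j^{\hu}+|B_r-a|}.
\]
By Lemma \ref{basic}(d), every $L^q(\Omega)$ norm of $\int_J(\ell_j^{\hu}+|B_r-a|)^{-2}dr$ is at most $C_q\ell_j^{-\hu}d^{1-\hu}$. Put $\alpha_0=\alpha-(1+\hu)/2>0$. The Burkholder--Davis--Gundy and H\"older inequalities, together with the bound on $Q_j$ in \eqref{QG}, give
\[
\|\partial_a^nQ_j(a)\|_q+\Bigl\|\int_J\partial_a^nG_j(r,a)\,dW_r\Bigr\|_q\le C_q\,d^{(1-\hu)/2}\,\ell_j^{\alpha_0-n\hu-2\eta}.
\]
Let $0<\zeta<(\alpha_0-2\eta)/\hu$, so that $\zeta<1$. Interpolating between $n=0$ and $n=1$ and summing over $j$, we obtain
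\[
\|\Lambda(J,a)\|_q\le C_q\,d^{\alpha-\hu-2\eta},\qquad
\|\Lambda(J,a)-\Lambda(J,b)\|_q\le C_q\,d^{(1-\hu)/2}|a-b|^\zeta .
\]
The blocks of an interval $I$ satisfy $|I_k|\le2^{-k}|I|$. So the same bounds hold for every $I$, with $|I|$ in place of $d$. Since $q$ is arbitrarily large and $\eta$ arbitrarily small, Kolmogorov's criterion completes the proof.
\end{proof}

\end{document}
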